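\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.5cm,top=2cm,right=2cm,bottom=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\Var}{\mathbb{V}\mathrm{ar}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\tent}{\mathsf{t}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cD}{\xrightarrow{\mathcal{D}}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
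\newtheorem{cond}[thm]{Condition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{Efficient prediction-based inference for integrated diffusions without rate conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The integral of a stationary scalar diffusion is observed at the times $i\Delta_n$, $i\le n$, where $\Delta_n\to0$ and $n\Delta_n\to\infty$. Jørgensen and Sørensen proved that the 1-lag prediction-based estimator is asymptotically normal if also $n\Delta_n^2\to0$. We show that no such rate condition is needed, and we remove their assumptions on the potential operator. For smooth models we then settle the question of optimal estimation, again without a rate condition. The experiment is locally asymptotically normal, with rate $\sqrt{n\Delta_n}$ for drift parameters and $\sqrt n$ for diffusion parameters, and its Fisher information equals that of direct observations of the diffusion. We construct a prediction-based estimating function whose root attains the resulting bound for all parameters simultaneously. The proofs combine exact centring, a variance bound from the spectral gap, and a finite-dimensional integration by parts on blocks of observations.
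\end{abstract}

\section{Introduction}

A diffusion is often seen only through its integral over time. A velocity may be recorded through positions, and a volatility through realized variances. Such data are not Markovian and have no tractable likelihood. This makes it difficult both to construct good estimators and to determine how good an estimator can be.

We consider the model
\begin{equation}\label{eq:model}
dI_t=X_t\,dt,\quad I_0=0,\qquad dX_t=a(X_t;\theta)\,dt+b(X_t;\theta)\,dB_t ,
\end{equation}
where $(X_t)$ is a stationary diffusion on an open interval $S$ with invariant distribution $\mu_\theta$, and $\theta$ belongs to an open set $\Theta\subseteq\R^d$. Observing $(I_t)$ at the times $i\Delta_n$ amounts to observing the local means
\[
Y_i=\Delta_n^{-1}\int_{(i-1)\Delta_n}^{i\Delta_n}X_s\dd s,\qquad i=1,\dots,n .
\]
The only assumption on the sampling scheme in our theorems is
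\begin{equation}\label{eq:HF}
\Delta_n\to0,\qquad n\Delta_n\to\infty .
\end{equation}

Prediction-based estimating functions are due to \citet{S00,S11}, and \citet{DS04} applied them to integrated diffusions with a fixed time step. Building on \citet{JS21}, \citet{JS26} developed the theory under \eqref{eq:HF}. Their main result, Theorem~5.6, states that the 1-lag estimator of a two-dimensional parameter is asymptotically normal at rate $\sqrt{n\Delta_n}$, provided that $n\Delta_n^2\to0$ and that certain potentials are smooth. They also point out that the optimal rates under \eqref{eq:HF} are not known.

The present paper makes two contributions. First, Theorem~\ref{thm:lag} gives their conclusion under \eqref{eq:HF} alone, with weaker assumptions on the model. Second, we solve the optimality problem for smooth models. Write $\theta=(\alpha,\beta)$, where $b$ depends on $\beta$ only, and put
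\begin{equation}\label{eq:info}
\delta_n=\begin{pmatrix}(n\Delta_n)^{-1/2}\,\mathrm{Id}&0\\0&n^{-1/2}\,\mathrm{Id}\end{pmatrix},\qquad
\I(\theta)=\begin{pmatrix}\mu_\theta\Big(\dfrac{\partial_\alpha a\,\partial_\alpha a^T}{b^2}\Big)&0\\0&2\mu_\theta\Big(\dfrac{\partial_\beta b\,\partial_\beta b^T}{b^2}\Big)\end{pmatrix}.
\end{equation}
Theorem~\ref{thm:LAN} establishes local asymptotic normality (LAN) with rate $\delta_n$ and information $\I(\theta_0)$. Theorem~\ref{thm:eff} gives an estimator with $\delta_n^{-1}(\hat\theta_n-\theta_0)\cD\N(0,\I(\theta_0)^{-1})$. Hence integration causes no asymptotic loss of information, however slowly $\Delta_n$ tends to zero.

For direct observations of $(X_t)$, LAN with the information \eqref{eq:info} was proved by \citet{Go02}. Efficient estimation in that setting is treated by \citet{S24} and, for the exact maximum likelihood estimator with polynomially decreasing $\Delta_n$, by \citet{Ng26}. For integrated diffusions, the contrast estimators of \citet{Gl00,Gl06} are the benchmark. Those of \citet{Gl06} attain the rates $\delta_n$ when $n\Delta_n^2\to0$, but the variance for the diffusion parameter is $9/8$ times the bound found here. Related estimators for second-order equations are studied by \citet{PSD24}. On a bounded time interval, where the drift cannot be estimated, \citet{GG08} proved local asymptotic mixed normality for integrated diffusions, and \citet{FO20} extended this to more general degenerate models. We know of no earlier LAN theorem or efficient estimator for general integrated diffusions under \eqref{eq:HF}.

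Several ideas below come from these and other papers. We follow \citet{GG08}, who credit \citet{GJ01} for the device, in adding the value of $X$ at the ends of long blocks. We also follow them in representing the score of a block by integration by parts and approximating it by a Gaussian quadratic form. The estimating function for the drift is the approximation to the continuous-time score proposed by \citet{HS01}. Variance bounds for Riemann sums like Lemma~\ref{lem:sums}(i) appear in \citet{AC18}. \citet{Ni26} uses exact conditional centring to obtain LAN without a rate condition for the drift of a directly observed square-root process. The passage from augmented to actual data is in the spirit of \citet{LY88}. Over a growing horizon the difficulty is that the biases of all these approximations accumulate. We avoid it by never estimating a bias: we compare only quantities whose means are exactly zero, and bound the variance of their difference.

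Section~\ref{sec:prelim} fixes notation and assumptions. Section~\ref{sec:blocks} contains expansions for a block of observations and a formula for derivatives with respect to $\theta$. Limit theorems are given in Section~\ref{sec:limits}, and the main results in Section~\ref{sec:asymp}. All proofs are in Section~\ref{sec:proofs}, and Section~\ref{sec:concl} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and concepts}

\begin{enumerate}
\item We abbreviate $\Delta=\Delta_n$, $\eps=\Delta^{1/2}$ and $T=n\Delta$. A prime denotes differentiation in $x$. Gradients of real functions are columns, and $\partial_\theta$ of a vector function is its Jacobian. The constant $C$ may change from line to line.
\item Under $\PP_\theta$ the process is stationary, and under $\PP_\theta^x$ it starts at $x$. The true parameter is $\theta_0$, and we write $\PP_0$, $\mu_0$, $b_0$, etc.
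\item We fix a convex function $\Lambda$ on $S$ with $\Lambda(x)\ge1+|x|$. A function has \emph{polynomial growth} if it is bounded in absolute value by $C\Lambda^C$. The usual notion corresponds to $\Lambda(x)=1+|x|$. The class $\C^j_p$ consists of the $\C^j$ functions on $S$ whose derivatives of orders $0,\dots,j$ have polynomial growth.
\item The transition operators are $P^\theta_t$, and $\LL_\theta h=ah'+\frac12b^2h''$. For $h\in L^2(\mu_0)$ with $\mu_0(h)=0$, the potential is the $L^2(\mu_0)$-valued integral $\U h=\int_0^\infty P_t^{\theta_0}h\dd t$.
\end{enumerate}

\subsection{Model assumptions}

\begin{cond}\label{cond:X}
For every $\theta\in\Theta$:
\begin{itemize}
\item $a$ and $b$ are continuous in $x$ and of polynomial growth, $b>0$, and $(X_t)$ does not leave $S$;
\item $\mu_\theta(\Lambda^p)<\infty$ for all $p\ge1$;
\item there is a $\lambda_\theta>0$ such that $\|P^\theta_th\|_2\le e^{-\lambda_\theta t}\|h\|_2$ for all $t\ge0$ and $h\in L^2(\mu_\theta)$ with $\mu_\theta(h)=0$.
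\end{itemize}
\end{cond}

This is implied by Condition~2.1 of \citet{JS26}, where the last item is expressed as $\rho$-mixing. Since $b>0$, the increments of $B$ are functionals of the path of $X$. Itô's formula and stationarity give
\begin{equation}\label{eq:gen}
\mu_\theta(\LL_\theta A)=0,\qquad A\in\C_p^2 .
\end{equation}
The results on efficiency require regularity in $\theta$ as well.

\begin{cond}\label{cond:S}
Condition~\ref{cond:X} holds, $\theta=(\alpha,\beta)$, and $b$ depends on $\beta$ only. The function $\Lambda$ tends to infinity at both ends of $S$. With constants that are uniform for $\theta$ in compact sets:
\begin{itemize}
\item $1/b$ and all derivatives $\partial_x^i\partial_\theta^ja$ and $\partial_x^i\partial_\theta^jb$ with $0\le i,|j|\le3$ are continuous in $(x,\theta)$ and of polynomial growth;
\item $\int dx/b(x;\beta)$ diverges at both ends of $S$;
\item $\E^x_\theta\sup_{t\le1}\Lambda(X_t)^p\le C_p\Lambda(x)^{C_p}$ for all $p\ge1$;
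\item $\mu_\theta(\Lambda^p)\le C_p$ for all $p\ge1$, and $\lambda_\theta\ge1/C$.
\end{itemize}
\end{cond}

The drift may depend on both $\alpha$ and $\beta$, and either group of parameters may be absent. When $S=\R$ and $\Lambda(x)=1+|x|$, the second and third items follow from linear growth of $a$ and $b$. The choice $\Lambda(x)=1+x+1/x$ on $(0,\infty)$ covers, for instance, the exponential of an Ornstein--Uhlenbeck process.

\subsection{Prediction-based estimating functions}

Let $f\in\C^1_p$ be non-constant, and put $F_i=f(Y_i)$. The best linear predictor of $F_i$ from $F_{i-1}$ under $\PP_\theta$ is $\breve a_n(\theta)_0+\breve a_n(\theta)_1F_{i-1}$, where
\begin{equation}\label{eq:coef}
\breve a_n(\theta)_1=1-\frac{\E_\theta(F_2-F_1)^2}{2\Var_\theta F_1},\qquad
\breve a_n(\theta)_0=\big(1-\breve a_n(\theta)_1\big)\E_\theta F_1 .
\end{equation}
The variance is positive because $Y_1$ has support $S$. For $d=2$, the 1-lag estimating function is
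\begin{equation}\label{eq:G}
G_n(\theta)=\sum_{i=2}^n\begin{pmatrix}1\\F_{i-1}\end{pmatrix}\big[F_i-\breve a_n(\theta)_0-\breve a_n(\theta)_1F_{i-1}\big].
\end{equation}
If only constants are used as predictors, the estimating function is a sum of terms $\phi-\E_\theta\phi$. Our efficient estimating function is of this simple kind, with $\phi$ depending on $\theta$ and on several consecutive observations. In both cases the mean under $\PP_\theta$ is exactly zero. A \emph{$G_n$-estimator} solves $G_n(\hat\theta_n)=0$ with probability tending to one.

\section{Expansions for blocks of observations}\label{sec:blocks}

Condition~\ref{cond:S} is assumed in this section. Let $k\ge2$ be an integer with $\tau:=k\Delta\le1$, and put $\bar X_s=X_{s\Delta}$ and $W_s=B_{s\Delta}/\eps$ for $s\in[0,k]$. We write $R=\OO(\eps^i)$ if for each $p\ge1$ and each compact $\M\subseteq\Theta$ there is a $C$ such that
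\[
\big(\E^x_\theta|R|^p\big)^{1/p}\le C\,(k\Lambda(x))^C\eps^i\qquad\text{for all }x,\ k,\ \Delta\text{ and }\theta\in\M .
\]
For a process on $[0,k]$, $|R|$ is the supremum norm. By Hölder's inequality, orders add under multiplication. Under $\PP_\theta$, and for quantities that do not depend on $x$, the bound becomes $Ck^C\eps^i$.

\subsection{The block statistics}

Let $\tent_j(s)=(1-|s-j|)^+$. The Gram matrix $\Sigma$ of $\tent_1,\dots,\tent_{k-1}$ in $L^2[0,k]$ is tridiagonal, with $2/3$ on the diagonal and $1/6$ next to it. In particular, $\|\Sigma^{-1}\|\le3$. With $c=\partial_\beta b/b$, define for $y\in S^k$
\begin{align}
Q(y)&=\Delta^{-1}\sum_{i,j=1}^{k-1}(\Sigma^{-1})_{ij}(y_{i+1}-y_i)(y_{j+1}-y_j),\nonumber\\
g(y;\beta)&=c(y_1;\beta)\Big[\frac{Q(y)}{b^2(y_1;\beta)}-(k-1)\Big].\label{eq:g}
\end{align}
Thus $Q$ is the sum of the squared standardized errors made when each increment is predicted from the earlier increments in the block, as if $X$ were a Brownian motion. The $j$th block is $\Y_j=(Y_{(j-1)k+1},\dots,Y_{jk})$. We denote its first entry by $Y_j^\circ$ and put $Q_j=Q(\Y_j)$.

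For functions on $[0,k]$ that vanish at $0$, write $\ip{e}{w}=\int_0^k\dot e\dd w$. If $\dot e$ has bounded variation, this is defined for every continuous $w$ by integration by parts. Let $\mathcal E$ be the $(k+1)$-dimensional space of functions $e$ with $e(0)=0$ and $\dot e\in\mathrm{span}\{\tent_0,\dots,\tent_k\}$. Choose an orthonormal basis $e_1,\dots,e_{k+1}$ of $\mathcal E$ such that $\dot e_1,\dots,\dot e_{k-1}$ span the same space as $\tent_1,\dots,\tent_{k-1}$. The variables $\ip{e_l}{W}$ are independent and standard normal. Put
\[
\chi_i=\sum_{l=1}^i\big(\ip{e_l}{W}^2-1\big).
\]

\begin{prop}\label{prop:exp}
Under $\PP^x_\theta$ we have $Y_1=x+\OO(\eps)$ and
\begin{align}
Q_1&=b^2(x;\beta)(\chi_{k-1}+k-1)+\OO(\eps),\label{eq:Qexp}\\
g(\Y_1;\beta)&=c(x;\beta)\chi_{k-1}+\eps\,\Xi+\OO(\eps^2),\label{eq:gexp}
\end{align}
where $\Xi=\OO(1)$ is an odd functional of $W$. In particular, $\E_\theta^x\,g(\Y_1;\beta)=\OO(\eps^2)$.
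\end{prop}

\subsection{Differentiation with respect to the parameter}

Let $V=(Y_1,\dots,Y_k,X_\tau)$ be the first block together with its end point. Below, $v$ is any vector such that the segment from $\theta$ to $\theta+v$ lies in $\Theta$.

\begin{prop}\label{prop:weight}
There is a functional $H(\theta)=(H^\alpha,H^\beta)$ of $(X_t)_{t\le\tau}$ such that, for all bounded measurable $\phi$,
\begin{equation}\label{eq:weight}
\E^x_{\theta+v}\phi(V)-\E^x_\theta\phi(V)=\int_0^1\E^x_{\theta+tv}\big[\phi(V)\,v^TH(\theta+tv)\big]\dd t .
\end{equation}
Under $\PP^x_\theta$ it has mean zero, and
\begin{equation}\label{eq:Hexp}
H^\alpha=\int_0^\tau\frac{\partial_\alpha a}{b}(X_t)\dd B_t=\eps\frac{\partial_\alpha a}{b}(x)W_k+\OO(\eps^2),\qquad
H^\beta=c(x)\chi_{k+1}+\OO(\eps).
\end{equation}
\end{prop}

Let $H_j$ be the same functional of the path on $[(j-1)\tau,j\tau]$. Let $\pi_\theta$ be the density of $\mu_\theta$, put $\sigma_\theta=\partial_\theta\log\pi_\theta$, and define
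\[
\Sc_N(\theta)=\sigma_\theta(X_0)+\sum_{j=1}^NH_j(\theta).
\]

\begin{cor}\label{cor:weight}
The function $\sigma_\theta$ exists, is continuous, and has polynomial growth locally uniformly in $\theta$. For every bounded measurable function $\phi$ of $(Y_1,\dots,Y_{Nk})$,
\begin{equation}\label{eq:score}
\E_{\theta+v}\phi-\E_\theta\phi=\int_0^1\E_{\theta+tv}\big[\phi\,v^T\Sc_N(\theta+tv)\big]\dd t .
\end{equation}
If a real function $\phi(y;\theta)$ and $\partial_\theta\phi(y;\theta)$ are continuous and bounded by $C(\sum_{i\le k}\Lambda(y_i))^C$, locally uniformly in $\theta$, then $\theta\mapsto\E_\theta\phi(\Y_1;\theta)$ is $\C^1$, and
\begin{equation}\label{eq:deriv}
\partial_\theta\big[\E_\theta\phi(\Y_1;\theta)\big]=\E_\theta\big[\partial_\theta\phi(\Y_1;\theta)+\phi(\Y_1;\theta)\Sc_1(\theta)\big].
\end{equation}
\end{cor}

\section{Limit theory for integrated diffusions}\label{sec:limits}

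The following simple bound takes the place of all rate conditions.

\begin{lem}\label{lem:var}
Assume Condition~\ref{cond:X}. Let $0<\tau\le1$, let $\xi$ be a square integrable functional of $(X_t)_{t\le\tau}$, and let $\xi_j$ be the same functional of the path on $[(j-1)\tau,j\tau]$. Then, under $\PP_\theta$,
\[
\Big\|\sum_{j=1}^N(\xi_j-\E_\theta\xi)\Big\|_2\le\sqrt N\Big(\|\xi\|_2+(1+2/\lambda_\theta)^{1/2}\,\tau^{-1/2}\,\big\|\E_\theta(\xi\mid X_0)\big\|_2\Big).
\]
\end{lem}

\begin{lem}\label{lem:sums}
Assume Condition~\ref{cond:X}, and let $h,f\in\C^1_p$ and $F_i=f(Y_i)$.
\begin{enumerate}
\item[(i)] We have $|\E_\theta h(Y_1)-\mu_\theta(h)|\le C\eps$ and
\[
\Var_\theta\Big(\Delta\sum_{i=1}^nh(Y_i)-\int_0^Th(X_t)\dd t\Big)\le CT\Delta .
\]
The constant depends only on $\lambda_\theta$, on the moments of $\Lambda$, and on the growth bounds of $a$, $b$ and $h'$.
\item[(ii)] We have $\Delta^{-1}\E_\theta(F_2-F_1)^2\to\frac23\mu_\theta\big((bf')^2\big)$ and
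\[
\Var_\theta\Big(\sum_{i=2}^n(F_i-F_{i-1})^2-\frac23\int_0^T(bf')^2(X_t)\dd t\Big)=o(T).
\]
\end{enumerate}
\end{lem}

For time integrals, the spectral gap gives $\Var_\theta\int_0^Th(X_t)\dd t\le2T\mu_\theta(h^2)/\lambda_\theta$. It also shows that every centred $h\in L^2(\mu_0)$ is in the range of the $L^2$-generator. For such $h$, Theorem~2.1 of \citet{Bh82} states that $T^{-1/2}\int_0^Th(X_t)\dd t\cD\N(0,2\mu_0(h\,\U h))$ under $\PP_0$. By the Cramér--Wold device, a centred vector $h$ satisfies
\begin{equation}\label{eq:CLT}
T^{-1/2}\int_0^Th(X_t)\dd t\cD\N\Big(0,\mu_0\big(h(\U h)^T+(\U h)h^T\big)\Big).
\end{equation}

From now on the block length $k=k_n$ satisfies
\begin{equation}\label{eq:k}
k_n\to\infty,\qquad k_n^p\Delta_n\to0\quad\text{for every }p ,
\end{equation}
and $m=\lfloor n/k\rfloor$. An example is $k_n=2+\lfloor|\log\Delta_n|\rfloor$, so \eqref{eq:k} does not restrict the sampling scheme. Under \eqref{eq:k}, terms of order $\OO(\eps)$ tend to zero, and $mk/n\to1$. We say that $A_n(\theta)$ \emph{converges uniformly} to $A(\vartheta,\theta)$ if, for every compact $\M\subseteq\Theta$,
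\[
\sup_{\vartheta\in\M}\E_\vartheta\sup_{\theta\in\M}|A_n(\theta)-A(\vartheta,\theta)|\to0 .
\]

\begin{lem}\label{lem:LLN}
Assume Condition~\ref{cond:S}. Let $h_\theta(x)$ be $\C^1$ in $(x,\theta)$, with $h_\theta$, $h_\theta'$ and $\partial_\theta h_\theta$ of polynomial growth locally uniformly in $\theta$. Then
\[
\frac1n\sum_{i=1}^nh_\theta(Y_i),\qquad\frac1m\sum_{j=1}^mh_\theta(Y_j^\circ),\qquad\frac1{mk}\sum_{j=1}^mh_\theta(Y_j^\circ)Q_j
\]
converge uniformly to $\mu_\vartheta(h_\theta)$, $\mu_\vartheta(h_\theta)$ and $\mu_\vartheta(h_\theta b_\vartheta^2)$, respectively.
\end{lem}

\section{Asymptotic theory}\label{sec:asymp}

\subsection{1-lag predictor spaces}

Let $d=2$, let $G_n$ be given by \eqref{eq:G}, and define
\[
K_f(\theta)=-\frac{\mu_\theta\big((bf')^2\big)}{3\Var_\theta f(X_0)},\qquad
\varrho(\theta)=\begin{pmatrix}K_f(\theta)\mu_\theta(f)\\-K_f(\theta)\end{pmatrix},\qquad
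\varrho_n(\theta)=\frac1\Delta\begin{pmatrix}-\breve a_n(\theta)_0\\1-\breve a_n(\theta)_1\end{pmatrix}.
\]
By \eqref{eq:coef} and Lemma~\ref{lem:sums}, $\varrho_n\to\varrho$ pointwise.

\begin{cond}\label{cond:G}
The function $f\in\C^1_p$ is non-constant, $\varrho$ is $\C^1$, $\varrho_n$ is differentiable for large $n$, and $\partial_\theta\varrho_n\to\partial_\theta\varrho$ uniformly on compact sets.
\end{cond}

This follows from the third item of Condition~5.4 in \citet{JS26}. The first two items of that condition, which concern potentials, are not needed. Put
\[
M_f=\begin{pmatrix}1&\mu_0(f)\\\mu_0(f)&\mu_0(f^2)\end{pmatrix},\qquad
h_f=\begin{pmatrix}-K_f(\theta_0)\,[f-\mu_0(f)]\\-\frac13(b_0f')^2-K_f(\theta_0)\,f\,[f-\mu_0(f)]\end{pmatrix},
\]
and $J_f=M_f\,\partial_\theta\varrho(\theta_0)$. Note that $\mu_0(h_f)=0$.

\begin{thm}\label{thm:lag}
Assume \eqref{eq:HF} and Conditions~\ref{cond:X} and~\ref{cond:G}, and let $J_f$ be non-singular.
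\begin{itemize}
\item There is a consistent sequence of $G_n$-estimators $\hat\theta_n$. If $\varrho(\theta)\ne\varrho(\theta_0)$ for $\theta\neq\theta_0$, then for each compact $\K\subseteq\Theta$ the probability that $G_n$ has another zero in $\K$ tends to zero.
\item With $\V_f=\mu_0\big(h_f(\U h_f)^T+(\U h_f)h_f^T\big)$,
\[
\sqrt{n\Delta_n}\,(\hat\theta_n-\theta_0)\cD\N_2\big(0,J_f^{-1}\V_f(J_f^{-1})^T\big).
\]
\end{itemize}
Moreover, Condition~\ref{cond:G} holds for every non-constant $f\in\C^2_p$ under Condition~\ref{cond:S}.
\end{thm}

Under the assumptions of \citet{JS26}, the limit law agrees with theirs. Indeed, \eqref{eq:gen} gives $\mu_\theta(f\LL_\theta f)=-\frac12\mu_\theta((bf')^2)$, so the two definitions of $K_f$ coincide. Their matrix $W(\theta_0)$ is $J_f$, and their functions $f_1^*$, $f_2^*$ are the coordinates of $h_f+(0,\frac12\LL_0(f^2))^T$. In the same way, Lemma~\ref{lem:sums}(i) and \eqref{eq:CLT} remove the condition $n\Delta_n^3\to0$ from their Theorem~5.2 on simple predictor spaces.

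Theorem~\ref{thm:lag} also applies to the square-root process $dX_t=-\theta_2(X_t-\theta_1)dt+\sqrt{X_t}\,dB_t$, where $\theta_1,\theta_2>0$ and $2\theta_1\theta_2>1$, with $f(x)=x$. Here $\E_\theta F_1=\theta_1$ and $\breve a_n(\theta)_1=(1-e^{-s})^2/[2(s-1+e^{-s})]$ with $s=\theta_2\Delta$. The last expression is analytic at $s=0$, which gives Condition~\ref{cond:G}.

\subsection{An efficient estimating function}

Now let $d$ be arbitrary and assume Condition~\ref{cond:S}. Put
\[
u_\theta=\frac{\partial_\alpha a}{b^2},\qquad\psi_\theta=-a\,u_\theta-\tfrac12b^2u_\theta' .
\]
Then $\psi_\theta=-\LL_\theta A_\theta$ for a primitive $A_\theta$ of $u_\theta$, so $\mu_\theta(\psi_\theta)=0$ by \eqref{eq:gen}. With $g$ as in \eqref{eq:g}, define
\begin{equation}\label{eq:Gstar}
G_n^*(\theta)=\begin{pmatrix}G_n^\alpha(\theta)\\G_n^\beta(\theta)\end{pmatrix}
=\begin{pmatrix}\Delta\sum_{i=1}^n\big[\psi_\theta(Y_i)-\E_\theta\psi_\theta(Y_1)\big]\\[1mm]
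\sum_{j=1}^m\big[g(\Y_j;\beta)-\E_\theta g(\Y_1;\beta)\big]\end{pmatrix}.
\end{equation}
Its normalized limit under $\PP_\vartheta$ is
\begin{equation}\label{eq:Gamma}
\Gamma(\vartheta,\theta)=\begin{pmatrix}\mu_\vartheta\big((a_\vartheta-a_\theta)u_\theta+\frac12(b_\vartheta^2-b_\theta^2)u_\theta'\big)\\[1mm]
\mu_\vartheta\big(c_\theta\,(b_\vartheta^2/b_\theta^2-1)\big)\end{pmatrix}.
\end{equation}
Let $J(\vartheta,\theta)$ be the block diagonal part of $\partial_\theta\Gamma(\vartheta,\theta)$. It is continuous, and $J(\theta,\theta)=-\I(\theta)$. The next lemma is the basis of both remaining theorems.

\begin{lem}\label{lem:key}
Assume \eqref{eq:HF}, \eqref{eq:k} and Condition~\ref{cond:S}.
\begin{enumerate}
\item[(i)] $\sup_{\theta\in\M}\E_\theta\big|\delta_n\big(G_n^*(\theta)-\Sc_{m+1}(\theta)\big)\big|^2\to0$ for every compact $\M\subseteq\Theta$.
\item[(ii)] $G_n^*$ is $\C^1$. The functions $\delta_n^2G_n^*$, $\delta_n^2\,\partial_\theta G_n^*$ and $\delta_n(\partial_\theta G_n^*)\delta_n$ converge uniformly to $\Gamma$, $\partial_\theta\Gamma$ and $J$, respectively.
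\item[(iii)] $Z_n:=\delta_nG_n^*(\theta_0)\cD\N_d(0,\I(\theta_0))$ under $\PP_0$.
\end{enumerate}
\end{lem}

To select a root from the data, take a compact set $\K=\K_\alpha\times\K_\beta\subseteq\Theta$. Let $\tilde\beta_n\in\K_\beta$ and then $\tilde\alpha_n\in\K_\alpha$ minimize, respectively,
\begin{equation}\label{eq:prelim}
\sum_{j=1}^m\Big[\frac{Q_j}{b^2(Y_j^\circ;\beta)}+k\log b^2(Y_j^\circ;\beta)\Big],\qquad
\sum_{i=1}^n\Big[\frac{a^2}{b^2}+b^2\Big(\frac a{b^2}\Big)'\Big](Y_i;\alpha,\tilde\beta_n).
\end{equation}

\begin{thm}\label{thm:eff}
Assume \eqref{eq:HF}, \eqref{eq:k} and Condition~\ref{cond:S}, and let $\I(\theta_0)$ be non-singular.
\begin{itemize}
\item There is a consistent sequence of $G^*_n$-estimators $\hat\theta_n$. With probability tending to one, $\hat\theta_n$ is the only zero of $G_n^*$ in a fixed ball around $\theta_0$.
\item Under $\PP_0$,
\[
\delta_n^{-1}(\hat\theta_n-\theta_0)=\I(\theta_0)^{-1}Z_n+o_{\PP_0}(1)\cD\N_d\big(0,\I(\theta_0)^{-1}\big).
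\]
\item Suppose that $\theta_0\in\K$, that $b(\cdot;\beta)\ne b_0$ for $\beta\ne\beta_0$, and that $a(\cdot;\alpha,\beta_0)\neq a_0$ for $\alpha\ne\alpha_0$. Then, with probability tending to one, $\hat\theta_n$ is the zero of $G_n^*$ nearest to $(\tilde\alpha_n,\tilde\beta_n)$.
\end{itemize}
\end{thm}

As with \eqref{eq:G}, the expectations in \eqref{eq:Gstar} must in general be computed numerically. They can be omitted when sampling is fast. By Lemma~\ref{lem:sums}(i) and Proposition~\ref{prop:exp}, their contribution to $Z_n$ is at most $Ck^C(n\Delta^2)^{1/2}$, and the proof of Lemma~\ref{lem:key}(ii) applies without them. If $n\Delta_n^2\to0$, we can let $k_n\to\infty$ so slowly that $k_n^pn\Delta_n^2\to0$ for all $p$. Theorem~\ref{thm:eff} then holds for the fully explicit, uncentred version of \eqref{eq:Gstar}.

\subsection{Local asymptotic normality}

Let $\PP^n_\theta$ be the law of $(Y_1,\dots,Y_n)$ under $\PP_\theta$. A likelihood ratio is understood as the density of the absolutely continuous part.

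\begin{thm}\label{thm:LAN}
Assume \eqref{eq:HF} and Condition~\ref{cond:S}. For every bounded sequence $(z_n)$ in $\R^d$,
\[
\log\frac{d\PP^n_{\theta_0+\delta_nz_n}}{d\PP^n_{\theta_0}}=z_n^TZ_n-\tfrac12z_n^T\I(\theta_0)z_n+o_{\PP_0}(1),\qquad Z_n\cD\N_d(0,\I(\theta_0)).
\]
\end{thm}

\begin{cor}\label{cor:minimax}
Let in addition $\I(\theta_0)$ be non-singular. Let $\ell\ge0$ be a bounded continuous loss function with convex, symmetric sublevel sets. Every sequence of estimators $\theta_n^\dagger$ based on $Y_1,\dots,Y_n$ satisfies
\[
\lim_{R\to\infty}\liminf_{n\to\infty}\sup_{|z|\le R}\E_{\theta_0+\delta_nz}\,\ell\big(\delta_n^{-1}(\theta^\dagger_n-\theta_0)-z\big)\ge\int\ell\dd\N_d\big(0,\I(\theta_0)^{-1}\big),
\]
and the estimator of Theorem~\ref{thm:eff} attains equality.
\end{cor}

\section{Proofs and auxiliary results}\label{sec:proofs}

\subsection{Auxiliary results}

The first lemma is a version of standard results on estimating equations; see \citet{JaS18}.

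\begin{lem}\label{lem:root}
Let $\bar G_n:\Theta\to\R^d$ be differentiable random maps. Suppose that $\bar G_n\to\gamma$ and $\partial_\theta\bar G_n\to\partial_\theta\gamma$ in probability, uniformly on compact sets, where $\gamma$ is $\C^1$, $\gamma(\theta_0)=0$ and $J_0=\partial_\theta\gamma(\theta_0)$ is invertible. Then there is a closed ball $\mathcal B$ around $\theta_0$ in which, with probability tending to one, $\bar G_n$ has exactly one zero $\hat\theta_n$, and $\hat\theta_n\to\theta_0$ in probability. If $\gamma\neq0$ on $\K\setminus\{\theta_0\}$ for a compact set $\K$, then with probability tending to one $\bar G_n$ has no other zero in $\K$.
\end{lem}

\begin{proof}
Choose $\mathcal B$ such that $\|\mathrm{Id}-J_0^{-1}\partial_\theta\gamma\|\le\frac14$ on $\mathcal B$. With probability tending to one, $\theta\mapsto\theta-J_0^{-1}\bar G_n(\theta)$ maps $\mathcal B$ into itself and has Lipschitz constant at most $\frac12$. Its unique fixed point satisfies $|\hat\theta_n-\theta_0|\le2|J_0^{-1}\bar G_n(\theta_0)|$. For the last claim, note that $|\gamma|$ is bounded away from zero on $\K\setminus\mathrm{int}\,\mathcal B$.
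\end{proof}

\begin{lem}\label{lem:prod}
For $t\in[0,1]$, let $\nu_t=\nu_0+\int_0^t\dot\nu_s\dd s$ be finite measures and $\phi_t=\phi_0+\int_0^t\dot\phi_s\dd s$ measurable functions. Suppose that $|\phi_0|,|\dot\phi_s|\le\Phi$, where $\nu_0(\Phi)+\int_0^1|\dot\nu_s|(\Phi)\dd s<\infty$. Then
\[
\nu_1(\phi_1)-\nu_0(\phi_0)=\int_0^1\big[\dot\nu_t(\phi_t)+\nu_t(\dot\phi_t)\big]\dd t .
\]
\end{lem}

\begin{proof}
By Fubini's theorem, $\int_0^1\dot\nu_s(\phi_s)\dd s=(\nu_1-\nu_0)(\phi_0)+\int_0^1(\nu_1-\nu_t)(\dot\phi_t)\dd t$. Now rearrange.
\end{proof}

\begin{lem}\label{lem:cont}
Let $p_\theta$ be probability densities and $\phi_\theta$ measurable functions, both pointwise continuous in $\theta$. If $\int\phi_\theta^2p_\theta$ is locally bounded, then $\int\phi_\theta p_\theta$ is continuous in $\theta$.
\end{lem}

\begin{proof}
If $\phi_\theta$ is truncated at $\pm R$, continuity follows from Scheffé's lemma and dominated convergence. The truncation error is at most $C/R$, locally uniformly.
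\end{proof}

Finally, let $\WW$ be Wiener measure on $C[0,k]$, with coordinate process $\zeta$. Let $e\neq0$, with $e(0)=0$, have a derivative of bounded variation, and let $\partial_e$ denote the directional derivative along $e$. If $z\mapsto\Phi(\zeta+ze)$ is $\C^1$ for all $\zeta$, and $\Phi$, $\partial_e\Phi$ and $\Phi\ip e\zeta$ are integrable, then
\begin{equation}\label{eq:IBP}
\int\partial_e\Phi\dd\WW=\int\Phi\,\ip e\zeta\dd\WW .
\end{equation}
To see this, condition on $\zeta-\ip e\zeta e/\ip ee$, which is independent of $\ip e\zeta$, and integrate by parts against the normal density of $\ip e\zeta$.

\subsection{Proofs}

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
By Condition~\ref{cond:S}, $y\mapsto\int_x^ydz/b(z;\beta)$ is a bijection from $S$ onto $\R$. Its inverse $\Psi$ satisfies $\Psi(0)=x$ and $\Psi'=b(\Psi)$. Define $\zeta$ by $\bar X_s=\Psi(\eps\zeta_s)$. With $\kappa=a/b-b'/2$, Itô's formula gives
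\begin{equation}\label{eq:zeta}
\zeta_s=W_s+\eps\int_0^s\kappa(\bar X_r)\dd r .
\end{equation}
Since $\Lambda$ is convex, a function of polynomial growth is $\OO(1)$ uniformly on the range of $\bar X$. Hence $\zeta=W+\OO(\eps)$ and $\bar X=x+\OO(\eps)$. Inserting this in \eqref{eq:zeta} gives $\zeta_s=W_s+\eps\kappa(x)s+\OO(\eps^2)$, and Taylor's formula for $\Psi$ yields
\begin{equation}\label{eq:Xexp}
\bar X_s=x+\eps b(x)W_s+\eps^2\big[b\kappa(x)s+\tfrac12bb'(x)W_s^2\big]+\OO(\eps^3).
\end{equation}
Recall that $Y_j=\int_{j-1}^j\bar X_s\dd s$. For $1\le j\le k-1$ it follows that
\begin{equation}\label{eq:incr}
\eps^{-1}(Y_{j+1}-Y_j)=b(x)U_j+\eps E_j+\OO(\eps^2),\qquad U_j=\int_0^k\tent_j\dd W ,
\end{equation}
where $E_j=\OO(1)$ is even in $W$. The vector $U$ has covariance matrix $\Sigma$, and by the choice of basis $U^T\Sigma^{-1}U=\chi_{k-1}+k-1$. Therefore
\[
Q_1=b^2(x)(\chi_{k-1}+k-1)+2\eps b(x)U^T\Sigma^{-1}E+\OO(\eps^2).
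\]
For $h=c$ and $h=c/b^2$, \eqref{eq:Xexp} gives $h(Y_1)=h(x)+\eps(bh')(x)\int_0^1W_s\dd s+\OO(\eps^2)$. In both expansions the leading term is even in $W$ and the coefficient of $\eps$ is odd. Multiplying them gives \eqref{eq:gexp}. The last claim follows because $W$ and $-W$ have the same law.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weight}]
We keep the notation of the previous proof.

\medskip\noindent\textbf{Step 1: change of measure.}
The process $\zeta$ has unit diffusion coefficient and a locally Lipschitz drift, and it does not explode. By Girsanov's theorem and Itô's formula, its law under $\PP_\theta^x$ has a density $D$ with respect to $\WW$, where
\begin{equation}\label{eq:D}
\log D=\int_x^{\bar X_k}\frac\kappa b(y)\dd y-\frac{\eps^2}2\int_0^k(\kappa^2+b\kappa')(\bar X_s)\dd s .
\end{equation}
We regard $\bar X=\Psi(\eps\zeta)$, $V$ and $D$ as functions of $(\theta,\zeta)$. They are $\C^1$ in $\theta$ and along every direction $e$. Let $\partial$ be the derivative in one coordinate of $\theta$ with $\zeta$ held fixed, and in this proof let $c$ be the scalar $\partial b/b$. Differentiating the identity $\int_x^{\bar X_s}dy/b=\eps\zeta_s$ gives
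\begin{equation}\label{eq:dX}
\partial\bar X_s=\eps b(\bar X_s)\omega_s,\qquad\partial_e\bar X_s=\eps b(\bar X_s)e(s),\qquad\text{where }\ \omega_s=\eps^{-1}\int_0^{\eps\zeta_s}c(\Psi(z))\dd z .
\end{equation}
If $e$ is bounded by a power of $k$, then \eqref{eq:D} and \eqref{eq:dX} show that
\begin{equation}\label{eq:orders}
\begin{gathered}
\omega=c(x)W+\OO(\eps),\qquad\partial_e\omega=c(\bar X)e=c(x)e+\OO(\eps),\\
\partial\log D=\OO(\eps),\qquad\partial_e\log D=\OO(\eps).
\end{gathered}
\end{equation}
Let $\phi$ be bounded and $\C^1$ with bounded gradient. Then
\begin{equation}\label{eq:dphi}
\partial[\phi(V)D]=\big[\nabla\phi(V)^T\partial V+\phi(V)\,\partial\log D\big]D ,
\end{equation}
and the $\WW$-integral of the absolute value of the right side is locally bounded in $\theta$. By Fubini's theorem, \eqref{eq:weight} holds for such $\phi$ once we show that, for each coordinate, the $\WW$-integral of \eqref{eq:dphi} equals $\E^x_\theta[\phi(V)H]$ with $H=\OO(1)$.

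For a coordinate of $\alpha$ we have $\partial V=0$, so we take $H=\partial\log D$. By \eqref{eq:D} this equals $A_\theta(X_\tau)-A_\theta(x)-\int_0^\tau\LL_\theta A_\theta(X_t)\dd t$, with $A_\theta'=\partial a/b^2$. Itô's formula gives the first part of \eqref{eq:Hexp}. From now on $\partial$ refers to a coordinate of $\beta$.

\medskip\noindent\textbf{Step 2: a perturbation of the path with the same effect on $V$.}
For continuous $w$ with $w(0)=0$, put $\Pi w=\sum_{l=1}^{k+1}\ip{e_l}we_l$. Each of the functionals $w\mapsto w(k)$ and $w\mapsto\int_{j-1}^jw(s)\dd s$ has the form $\ip ew$ with $e\in\mathcal E$. They therefore take the same values at $w$ and $\Pi w$. The function $\dot e_l$ is affine on each interval $[j-1,j]$ and has $L^2$-norm one, so $|\dot e_l|\le2$ and its total variation is at most $4k$. Consequently $e_l$, $\ip{e_l}\cdot$ and $\Pi$ are bounded by powers of $k$ with respect to the supremum norm.

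Let $q_j(s)=6(s-j+1)(j-s)$ on $[j-1,j]$ and $q_j=0$ elsewhere. Define
\[
\eta=\Pi\omega+\sum_{j=1}^kr_jq_j,\qquad
r_j=\frac{\int_{j-1}^j\big[b(\bar X_s)-b(x)\big](\omega-\Pi\omega)_s\dd s}{\int_{j-1}^jb(\bar X_s)q_j(s)\dd s}.
\]
Since $\int_{j-1}^j(\omega-\Pi\omega)_s\dd s=0$, we have $\int_{j-1}^jb(\bar X_s)(\eta_s-\omega_s)\dd s=0$ for every $j$. Also $\eta_k=\omega_k$. By \eqref{eq:dX}, this says that
\begin{equation}\label{eq:match}
\partial V=\sum_{l=1}^{k+1}\ip{e_l}\omega\,\partial_{e_l}V+\sum_{j=1}^kr_j\,\partial_{q_j}V .
\end{equation}
As $q_j$ is a probability density, the reciprocal of the denominator of $r_j$ is at most $\sup_s1/b(\bar X_s)=\OO(1)$. Both $b(\bar X)-b(x)$ and $\partial_{q_j}b(\bar X)$ are $\OO(\eps)$, while $\omega-\Pi\omega$ and its derivative along $q_j$ are $\OO(1)$. Hence
\begin{equation}\label{eq:r}
r_j=\OO(\eps),\qquad\partial_{q_j}r_j=\OO(\eps).
\end{equation}

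\medskip\noindent\textbf{Step 3: integration by parts.}
Let $(R,e)$ be one of the pairs $(\ip{e_l}\omega,e_l)$ and $(r_j,q_j)$, and put $\mathsf d(e)=\ip e\zeta-\partial_e\log D$. We apply \eqref{eq:IBP} to $\Phi=R\,\phi(V)D$. The integrability requirements hold by \eqref{eq:dX}, \eqref{eq:orders} and \eqref{eq:r}, and we obtain
\[
\E^x_\theta\big[R\,\nabla\phi(V)^T\partial_eV\big]=\E^x_\theta\big[\phi(V)\big(R\,\mathsf d(e)-\partial_eR\big)\big].
\]
In view of \eqref{eq:dphi} and \eqref{eq:match}, we can take
\[
H=\partial\log D+\sum_{l=1}^{k+1}\big[\ip{e_l}\omega\,\mathsf d(e_l)-\ip{e_l}{c(\bar X)e_l}\big]+\sum_{j=1}^k\big[r_j\,\mathsf d(q_j)-\partial_{q_j}r_j\big].
\]
Since $\mathsf d(e)=\ip eW+\OO(\eps)$, \eqref{eq:orders} and \eqref{eq:r} give $H=c(x)\sum_l(\ip{e_l}W^2-1)+\OO(\eps)$. This is the second part of \eqref{eq:Hexp}.

Both sides of \eqref{eq:weight} are integrals of $\phi$ with respect to finite signed measures, so the identity extends to bounded measurable $\phi$. As a function of $(x,\theta,\zeta)$, $H$ is continuous. By Lemma~\ref{lem:cont}, $\E^x_\theta H(\theta)$ is continuous in $\theta$, and \eqref{eq:weight} with $\phi=1$ shows that it vanishes.
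\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weight}]
The invariant density is $\pi_\theta=\tilde\pi_\theta/\Upsilon(\theta)$, where $\tilde\pi_\theta(x)=b^{-2}(x)\exp(2\int_{x_0}^xa/b^2)$ and $\Upsilon(\theta)=\int_S\tilde\pi_\theta$. The function $s_\theta=\partial_\theta\log\tilde\pi_\theta$ has polynomial growth, locally uniformly in $\theta$. Let $\Upsilon_R$ be the integral of $\tilde\pi_\theta$ over the compact set $\{\Lambda\le R\}$. Then $\Upsilon_R\to\Upsilon$ pointwise. By the moment bounds, $\partial_\theta\log\Upsilon_R=\mu_\theta(s_\theta\mid\Lambda\le R)$ converges locally uniformly to $\mu_\theta(s_\theta)$. Thus $\log\Upsilon$ is $\C^1$, and $\sigma_\theta=s_\theta-\mu_\theta(s_\theta)$ has the stated properties.

Let $V_j$ be the $j$th block with its end point $X_{j\tau}$. We prove \eqref{eq:score} for bounded functions $\phi$ of $(X_0,V_1,\dots,V_N)$ by induction. For $N=0$ it follows from $\partial_\theta\pi_\theta=\sigma_\theta\pi_\theta$. For the induction step, let $\nu_t$ be the law of $(X_0,V_1,\dots,V_{N-1})$ under $\PP_{\theta+tv}$. Put $\phi_t(y)=\E^x_{\theta+tv}\phi(y,V)$, where $x$ is the last coordinate of $y$. The induction hypothesis identifies $\dot\nu_t$, and Proposition~\ref{prop:weight} identifies $\dot\phi_t$ and bounds it by $C\Lambda(x)^C$. Lemma~\ref{lem:prod} applies. By the Markov property, its two terms are $\E_{\theta+tv}[\phi\,v^T\Sc_{N-1}]$ and $\E_{\theta+tv}[\phi\,v^TH_N]$. This proves \eqref{eq:score}.

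Lemma~\ref{lem:prod} with $\phi_t=\phi(\cdot\,;\theta+tv)$ now gives \eqref{eq:deriv} in integrated form. The right side of \eqref{eq:deriv} is continuous by Lemma~\ref{lem:cont}, applied to the density $\pi_\theta(x)D$ of $(X_0,\zeta)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:var}]
Write $\bar\xi(X_0)=\E_\theta(\xi\mid X_0)$. By the Markov property, the variables $\xi_j-\bar\xi(X_{(j-1)\tau})$ are martingale differences. Their sum has $L^2$-norm at most $\sqrt N\|\xi\|_2$. By the spectral gap,
\[
\Var_\theta\sum_{j=1}^N\bar\xi(X_{(j-1)\tau})\le N\|\bar\xi\|_2^2\Big(1+2\sum_{i\ge1}e^{-\lambda_\theta\tau i}\Big)\le N\|\bar\xi\|^2_2\,\frac{1+2/\lambda_\theta}\tau .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sums}]
Stationarity and the Burkholder--Davis--Gundy inequality give $\|X_t-X_0\|_p\le Ct^{1/2}$ for $t\le1$. Hence $\|Y_i-X_0\|_p\le C\eps$ for $i=1,2$. By Jensen's inequality, $\|\Lambda(Y_i)\|_p\le\|\Lambda(X_0)\|_p$.

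(i) By convexity, $|h(y)-h(x)|\le C(\Lambda(x)+\Lambda(y))^C|y-x|$. Therefore $\|h(Y_1)-h(X_t)\|_2\le C\eps$ for $t\le\Delta$, which gives the first claim. The functional $\xi=\int_0^\Delta[h(Y_1)-h(X_t)]\dd t$ satisfies $\|\xi\|_2\le C\Delta^{3/2}$. Lemma~\ref{lem:var} with $\tau=\Delta$ bounds the variance by $Cn\Delta^2=CT\Delta$.

(ii) We have $Y_2-Y_1=\int_0^{2\Delta}\tent_1(t/\Delta)\dd X_t$ and
\[
F_2-F_1=(Y_2-Y_1)\int_0^1f'\big(Y_1+s(Y_2-Y_1)\big)\dd s .
\]
By continuity and uniform integrability, the last integral tends to $f'(X_0)$ in every $L^p$. Likewise $b(X_t)\to b(X_0)$ and $(bf')(X_t)\to(bf')(X_0)$ in every $L^p$ as $t\to0$. It follows that
\[
\big\|\eps^{-1}(F_2-F_1)-(bf')(X_0)U\big\|_4\to0,\qquad U=\eps^{-1}\int_0^{2\Delta}\tent_1(t/\Delta)\dd B_t ,
\]
where $U\sim\N(0,2/3)$ is independent of $X_0$. This gives the first claim. It also shows that
\[
\xi:=(F_2-F_1)^2-\frac23\int_0^\Delta(bf')^2(X_t)\dd t=\Delta\,(bf')^2(X_0)\Big(U^2-\frac23\Big)+o_{L^2}(\Delta).
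\]
Thus $\|\xi\|_2\le C\Delta$ and $\|\E_\theta(\xi\mid X_0)\|_2=o(\Delta)$. Apply Lemma~\ref{lem:var} with $\tau=2\Delta$ to the terms with even and with odd index separately. The standard deviation of the sum is at most $\sqrt n\,(C\Delta+o(\Delta^{1/2}))=o(\sqrt T)$. The remaining integral over $[T-\Delta,T]$ is negligible.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:LLN}]
All bounds in this proof are uniform in $\vartheta\in\M$. Fix $\theta$. Replacing $Y_i$ by $X_{(i-1)\Delta}$ and $Y_j^\circ$ by $X_{(j-1)\tau}$ causes an $L^1$-error of order $\OO(\eps)$. By \eqref{eq:Qexp}, replacing $Q_j/k$ by $b_\vartheta^2(X_{(j-1)\tau})$ causes an error of at most $Ck^{-1/2}+\OO(\eps)$. The resulting averages have the stated means, and by Lemma~\ref{lem:var} their variances are at most $C/T$. This proves convergence for fixed $\theta$.

We may assume that $\M$ is a ball. On $\M$, the original averages are Lipschitz in $\theta$ with random constants of bounded mean, because $\|Q_1/k\|_2\le C$. The limits are uniformly Lipschitz too. Approximating $\M$ by a finite net completes the proof.
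\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lag}]
Let $\bar f_n=\E_0F_1$ and $K_n=(\breve a_n(\theta_0)_1-1)/\Delta$. These are deterministic and converge to $\mu_0(f)$ and $K_f(\theta_0)$. Since $F_{i-1}(F_i-F_{i-1})=\frac12(F_i^2-F_{i-1}^2)-\frac12(F_i-F_{i-1})^2$,
\[
G_n(\theta_0)=\begin{pmatrix}F_n-F_1\\\frac12(F_n^2-F_1^2)\end{pmatrix}
-\frac12\sum_{i=2}^n\begin{pmatrix}0\\(F_i-F_{i-1})^2\end{pmatrix}
-K_n\Delta\sum_{i=1}^{n-1}\begin{pmatrix}F_i-\bar f_n\\F_i^2-\bar f_nF_i\end{pmatrix}.
\]
The left side has mean exactly zero, so we may subtract from each term on the right its mean. The first term is bounded in $L^2$. Lemma~\ref{lem:sums} replaces the centred sums by centred time integrals, with errors $o_{L^2}(\sqrt T)$. These integrals are $O_{L^2}(\sqrt T)$, so $K_n$ and $\bar f_n$ can be replaced by their limits. By \eqref{eq:CLT},
\begin{equation}\label{eq:Gclt}
T^{-1/2}G_n(\theta_0)=T^{-1/2}\int_0^Th_f(X_t)\dd t+o_{L^2}(1)\cD\N_2(0,\V_f).
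\end{equation}
Next, put $\bar G_n=G_n/T$. By \eqref{eq:G},
\begin{equation}\label{eq:lin}
\bar G_n(\theta)=\bar G_n(\theta_0)+M_n\big[\varrho_n(\theta)-\varrho_n(\theta_0)\big],\qquad
M_n=\frac1n\sum_{i=1}^{n-1}\begin{pmatrix}1&F_i\\F_i&F_i^2\end{pmatrix}.
\end{equation}
By Lemma~\ref{lem:sums}(i), $M_n\to M_f$ in probability, and $M_f$ is invertible because $f$ is non-constant. Condition~\ref{cond:G} and pointwise convergence imply that $\varrho_n\to\varrho$ uniformly on compact sets. Thus Lemma~\ref{lem:root} applies with $\gamma(\theta)=M_f[\varrho(\theta)-\varrho(\theta_0)]$, which proves the first assertion. By the mean value inequality,
\[
\varrho_n(\hat\theta_n)-\varrho_n(\theta_0)=\partial_\theta\varrho(\theta_0)(\hat\theta_n-\theta_0)+o_{\PP_0}(|\hat\theta_n-\theta_0|).
\]
Together with \eqref{eq:Gclt} and \eqref{eq:lin}, this proves the second assertion.

Finally, assume Condition~\ref{cond:S} and $f\in\C^2_p$. We use Section~\ref{sec:blocks} with $k=2$. Let $\phi$ be one of $F_1$, $F_1^2$ and $\Delta^{-1}(F_2-F_1)^2$. By \eqref{eq:Xexp} and \eqref{eq:incr}, $\phi=\phi^0+\OO(\eps)$, where $\phi^0$ is $f(x)$, $f^2(x)$ or $(bf')^2(x)U_1^2$, respectively. By \eqref{eq:deriv} and \eqref{eq:Hexp}, $\E_\theta\phi$ is $\C^1$, and its gradient is
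\[
\E_\theta\big[\phi^0\big(\sigma_\theta(X_0)+(0,c(X_0)\chi_3)\big)\big]+\OO(\eps).
\]
The leading term does not depend on $\Delta$. So the three expectations and their gradients converge uniformly on compact sets, and the limits are $\C^1$. By \eqref{eq:coef}, $\varrho_n$ is a fixed rational function of these expectations, and its denominator has a positive limit. Condition~\ref{cond:G} follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
All bounds are uniform on compact subsets of $\Theta$.

(i) The term $\delta_n\sigma_\theta(X_0)$ tends to zero in $L^2$. By Lemma~\ref{lem:sums}(i), $\mu_\theta(\psi_\theta)=0$ and Itô's formula,
\begin{align*}
G_n^\alpha(\theta)&=\int_0^T\psi_\theta(X_t)\dd t+O_{L^2}(\sqrt{T\Delta})\\
&=\int_0^T\frac{\partial_\alpha a}b(X_t)\dd B_t-A_\theta(X_T)+A_\theta(X_0)+O_{L^2}(\sqrt{T\Delta}).
\end{align*}
The stochastic integral differs from $\sum_{j\le m+1}H_j^\alpha$ by an integral over an interval of length at most one. Dividing by $\sqrt T$ proves the claim for the $\alpha$-coordinates.

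For the $\beta$-coordinates, put $\xi=g(\Y_1;\beta)-H^\beta$. By Propositions~\ref{prop:exp} and~\ref{prop:weight},
\[
\xi=c(x)(\chi_{k-1}-\chi_{k+1})+\OO(\eps),\qquad\E^x_\theta\xi=\E^x_\theta g(\Y_1;\beta)=\OO(\eps^2).
\]
The variance of $\chi_{k+1}-\chi_{k-1}$ is $4$, whatever the value of $k$. Lemma~\ref{lem:var} therefore gives
\[
n^{-1/2}\Big\|G_n^\beta(\theta)-\sum_{j=1}^mH_j^\beta\Big\|_2=n^{-1/2}\Big\|\sum_{j=1}^m(\xi_j-\E_\theta\xi)\Big\|_2\le k^{-1/2}\big(C+\OO(\eps)\big)\to0 .
\]
Finally, $n^{-1/2}H^\beta_{m+1}=T^{-1/2}\OO(\eps)$.

(ii) By Corollary~\ref{cor:weight}, $G_n^*$ is $\C^1$. Write $\delta_n^2G_n^*$ as the difference of its empirical part and its centring $\big(\E_\theta\psi_\theta(Y_1),\frac mn\E_\theta g\big)$, where $g=g(\Y_1;\beta)$. By Lemma~\ref{lem:LLN}, the empirical part and its derivative converge uniformly to $\Gamma$ and $\partial_\theta\Gamma$. Here we use that $\mu_\vartheta(\psi_\theta)=\mu_\vartheta((\LL_\vartheta-\LL_\theta)A_\theta)$ by \eqref{eq:gen}. The centring is $\OO(\eps)$, and it remains to bound its derivative with \eqref{eq:deriv}.

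Since $\psi_\theta(Y_1)=\psi_\theta(x)+\OO(\eps)$, likewise for $\partial_\theta\psi_\theta$, and $\E^x_\theta H=0$,
\[
\partial_\theta\big[\E_\theta\psi_\theta(Y_1)\big]=\mu_\theta\big(\partial_\theta\psi_\theta+\psi_\theta\sigma_\theta^T\big)+\OO(\eps)=\partial_\theta\big[\mu_\theta(\psi_\theta)\big]+\OO(\eps)=\OO(\eps).
\]
Next, $\E_\theta[g\,\sigma_\theta(X_0)^T]=\OO(\eps^2)$, because $\E_\theta^xg=\OO(\eps^2)$. By \eqref{eq:Qexp}, \eqref{eq:gexp} and \eqref{eq:Hexp},
\[
\E^x_\theta[\partial_\beta g]=-2(k-1)cc^T(x)+\OO(\eps),\qquad
\E^x_\theta\big[g\,(H^\beta)^T\big]=2(k-1)cc^T(x)+\OO(\eps).
\]
The leading terms cancel, so $\partial_\beta[\E_\theta g]=\OO(\eps)$. The function $g$ does not depend on $\alpha$, and $\chi_{k-1}W_k$ is odd in $W$. Hence $\E^x_\theta[g\,(H^\alpha)^T]=\OO(\eps^2)$ and
\begin{equation}\label{eq:cross}
n^{-1}\partial_\alpha G_n^\beta=-\frac mn\,\partial_\alpha[\E_\theta g]=\OO(\eps^2).
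\end{equation}
This proves the first two convergences. The matrices $\delta_n(\partial_\theta G_n^*)\delta_n$ and $\delta_n^2\partial_\theta G^*_n$ have the same diagonal blocks. The off-diagonal blocks of the former are $\eps\,T^{-1}\partial_\beta G_n^\alpha$ and $\eps^{-1}n^{-1}\partial_\alpha G_n^\beta$. The first tends to zero by what we have just proved, and the second by \eqref{eq:cross}. Continuity of $J$ follows from Lemma~\ref{lem:cont}, and $J(\theta,\theta)=-\I(\theta)$ by differentiating \eqref{eq:Gamma}.

(iii) By (i), it suffices to consider $\delta_n\sum_{j\le m+1}H_j(\theta_0)$. The remainders in \eqref{eq:Hexp} have conditional mean zero, so they are orthogonal across blocks, and their total contribution is $\OO(\eps)$ in $L^2$. What is left is
\[
\sqrt{\frac kn}\,\sum_{j=1}^{m+1}\Big(\frac{\partial_\alpha a}b(X_{(j-1)\tau})\frac{W_k^{(j)}}{\sqrt k},\ c(X_{(j-1)\tau})\frac{\chi_{k+1}^{(j)}}{\sqrt k}\Big),
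\]
where the superscript refers to the $j$th block. The variables $W_k^{(j)}/\sqrt k$ and $\chi^{(j)}_{k+1}/\sqrt k$ are independent of the past, centred and uncorrelated. Their variances are $1$ and $2+2/k$, and their fourth moments are bounded in $k$. By Lemma~\ref{lem:var}, the sum of the conditional covariance matrices tends to $\I(\theta_0)$ in probability. The sum of the fourth moments of the terms is at most $C/m\to0$. The martingale central limit theorem \citep[Corollary~3.1]{HH80} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eff}]
We have $\Gamma(\theta_0,\theta_0)=0$. The second component of $\Gamma(\theta_0,\theta)$ does not depend on $\alpha$, so $\partial_\theta\Gamma(\theta_0,\theta_0)$ is block triangular with block diagonal $-\I(\theta_0)$. The first assertion follows from Lemma~\ref{lem:key}(ii) and Lemma~\ref{lem:root}. With probability tending to one,
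\[
0=Z_n+\Big[\int_0^1\delta_n\,\partial_\theta G_n^*\big(\theta_0+t(\hat\theta_n-\theta_0)\big)\,\delta_n\dd t\Big]\delta_n^{-1}(\hat\theta_n-\theta_0).
\]
The matrix in brackets tends to $-\I(\theta_0)$ in probability, so Lemma~\ref{lem:key}(iii) gives the second assertion.

For the third, divide the criteria in \eqref{eq:prelim} by $n$ and use Lemma~\ref{lem:LLN}. The first converges uniformly to $\mu_0(b_0^2/b^2+\log b^2)$, which has its unique minimum at $\beta_0$. Hence $\tilde\beta_n$ is consistent. By \eqref{eq:gen}, $\mu_0(b_0^2(a/b_0^2)')=-2\mu_0(a_0a/b_0^2)$. So the second criterion converges in probability, uniformly in $\alpha$, to
\[
\mu_0\big([a(\cdot;\alpha,\beta_0)-a_0]^2/b_0^2\big)-\mu_0(a_0^2/b_0^2),
\]
which has its unique minimum at $\alpha_0$. Thus $(\tilde\alpha_n,\tilde\beta_n)$ and $\hat\theta_n$ both tend to $\theta_0$, while all other zeros lie outside a fixed ball around $\theta_0$.
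\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LAN}]
Put $\theta_t=\theta_0+t\delta_nz_n$, $L_n=z_n^TZ_n$ and $\iota_n=z_n^T\I(\theta_0)z_n$. Note that $L_n$ is a function of the data. Define
\[
R_n(t)=z_n^T\delta_n\Sc_{m+1}(\theta_t)-L_n+t\iota_n .
\]
Then
\[
R_n(t)=z_n^T\delta_n\big[\Sc_{m+1}(\theta_t)-G_n^*(\theta_t)\big]+\int_0^tz_n^T\big[\delta_n\,\partial_\theta G_n^*(\theta_s)\,\delta_n+\I(\theta_0)\big]z_n\dd s .
\]
Parts (i) and (ii) of Lemma~\ref{lem:key} hold uniformly in the true parameter, and $J$ is continuous. Therefore
\begin{equation}\label{eq:Rn}
\sup_{0\le t\le1}\E_{\theta_t}|R_n(t)|\to0 .
\end{equation}
Fix $M>0$. For a measurable function $\phi$ of $(Y_1,\dots,Y_n)$ with $|\phi|\le1$, let
\[
\phi_t=\phi\,\mathbf 1_{\{|L_n|\le M\}}\exp\big(-tL_n+\tfrac12t^2\iota_n\big).
\]
Since $n\le(m+1)k$, formula \eqref{eq:score} with $N=m+1$ and Lemma~\ref{lem:prod} give
\[
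\E_{\theta_1}\phi_1-\E_{\theta_0}\phi_0=\int_0^1\E_{\theta_t}\big[\phi_tR_n(t)\big]\dd t .
\]
As $|\phi_t|\le e^{M+\iota_n/2}$, the right side tends to zero by \eqref{eq:Rn}, uniformly in $\phi$. This means that the signed measure $e^{-L_n+\iota_n/2}\,\PP^n_{\theta_1}-\PP^n_{\theta_0}$, restricted to $\{|L_n|\le M\}$, tends to zero in total variation. The same then holds for its absolutely continuous part:
\[
\E_0\Big[\mathbf 1_{\{|L_n|\le M\}}\Big|e^{-L_n+\iota_n/2}\,\frac{d\PP^n_{\theta_1}}{d\PP^n_{\theta_0}}-1\Big|\Big]\to0 .
\]
By Lemma~\ref{lem:key}(iii), $L_n$ is tight under $\PP_0$. Since $M$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minimax}]
The inequality is the local asymptotic minimax theorem for LAN experiments \citep[Theorem~3.11.5]{VW96}, which applies by Theorem~\ref{thm:LAN}. Let $z_n\to z$. By Theorems~\ref{thm:eff} and~\ref{thm:LAN} and Le Cam's third lemma, $\delta_n^{-1}(\hat\theta_n-\theta_0)-z_n\cD\N_d(0,\I(\theta_0)^{-1})$ under $\PP_{\theta_0+\delta_nz_n}$. By compactness, the risk of $\hat\theta_n$ therefore converges to the lower bound uniformly for $|z|\le R$.
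\end{proof}

\section{Concluding remarks and extensions}\label{sec:concl}

The rates that \citet{JS26} presumed to be optimal are indeed optimal under Condition~\ref{cond:S}, and the constants in the variance are those of a directly observed diffusion. The role of the blocks is visible in the proof. A block of length $k$ with both end points carries $k+1$ Gaussian degrees of freedom, and the statistic $Q$ uses $k-1$ of them. The relative difference vanishes as $k\to\infty$.

Two cases are not covered. The square-root process satisfies Condition~\ref{cond:X} but not Condition~\ref{cond:S}, since $\int_0dx/b$ converges and only finitely many negative moments exist. For this model we have removed the rate condition, but we have not proved efficiency or LAN. Doing so would require a replacement for Proposition~\ref{prop:weight} for blocks that come close to the boundary. The other case is that of multivariate diffusions. Lemma~\ref{lem:var} and the argument for Theorem~\ref{thm:LAN} do not depend on the dimension, but our construction of $H$ and of $\psi_\theta$ uses that $X$ is scalar.

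\end{document}
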